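\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hPsi}{\widehat{\Psi}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\step}[1]{\medskip\par\noindent{\bf #1}\ }

\title{Estimating Linear and Quadratic Forms: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

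\begin{document}
\maketitle

\begin{abstract}
Juditsky and Nemirovski showed that a convex program yields an affine estimate of a linear form of a signal, together with a bound on its risk, whenever the logarithmic moment-generating function of the observation has a convex-concave majorant. We give a short proof of this theorem in full generality. It uses no minimax theorem, separation argument or subgradient: the central step looks at the first zero of a convex function of one real variable.

We also simplify the proofs of two principal applications. Near-optimality in the sub-Gaussian case follows from one separating hyperplane and a two-point test. For quadratic forms of Gaussian parameters, one use of Jensen's inequality replaces a matrix perturbation lemma, and shows that a penalty term in the original risk bound can be deleted.
\end{abstract}

\section{Introduction}

This note returns to the paper \cite{JN} of Juditsky and Nemirovski on estimation from indirect observations.\footnote{Statement numbers and comparisons of proofs refer to the arXiv version of \cite{JN}.} A typical problem there is the following. A signal $x$ lies in a known convex compact set, one observes a sub-Gaussian vector $\omega$ whose parameters are affine in $x$, and one wants a confidence interval for a linear form $G(x)$. For an estimate $f^T\omega+\varkappa$ and a fixed signal, the exponential Markov inequality bounds each tail of the error. The bound contains a free scale parameter $\alpha>0$. The main result of \cite{JN}, Proposition 3.1 together with its version for repeated observations, Proposition 3.2, says that nothing is lost in the worst case by using the same $\alpha$ for all signals. It also says that the resulting bound is a finite convex function of $f$, so that an estimate can be designed by minimizing it. This holds for every family of distributions that is ``simple'' in the sense of \cite{JN16}.

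The subject goes back to Donoho \cite{Don}, who proved near-optimality of affine estimates in Gaussian noise by relating the problem to optimal recovery. Other observation schemes were treated by convex duality in \cite{JN09} and \cite{PW}. Foucart and Paouris \cite{FP} gave another route to parts of Donoho's argument, with unspecified or non-sharp constants. The closest earlier proofs are those in \cite{JN} itself, and we change them in three places.
\begin{itemize}
\item \emph{The main theorem} (Proposition \ref{main} below). The proof in \cite{JN} invokes Sion's minimax theorem \cite{Sion}, a subgradient bound and an auxiliary feasibility lemma. It then passes to product spaces to handle repeated observations. We treat any number of observations at once. In place of the minimax theorem, we exhibit the common $\alpha$: it is the reciprocal of the largest, over the signals, first zero of a univariate convex function.
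\item \emph{Near-optimality} (Proposition \ref{near}; Proposition 4.2 of \cite{JN}). The original proof uses Sion's theorem again, and imports the lower risk bound from \cite{JN09}. We find the least favorable pair of signals and the covariance matrix in a single step, and obtain the same constant.
\item \emph{Quadratic forms} (Propositions \ref{lift} and \ref{quad}; Propositions 2.1 and 5.1 of \cite{JN}). The longest argument behind these results is a perturbation analysis of $\ln\Det$, taken from \cite{Cao}, which leaves a remainder proportional to $\delta(2+\delta)$. We add independent noise to the observation instead, and there is no remainder.
\end{itemize}
The consistency statements and the discrete example of \cite{JN} are further applications of the main theorem, and are not revisited.

The estimates, and their analysis through exponential moments, are due to \cite{JN09,JN}. Our tools also have precedents. Moving a maximizer along a segment is a device from elementary proofs of minimax theorems; see \cite{Karlin}, and \cite{Komiya} for a related argument. The separation step in Appendix \ref{pf:near} is Smolyak's argument from optimal recovery (see the account in \cite{FP}), and shrinking a pair of signals until they cannot be tested is standard \cite{Don,JN09}. Comparing Gaussian vectors by adding independent noise is classical in the theory of convex order \cite{Muller}. No result of these papers is used below without proof.

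Section \ref{s:simple} recalls simple families, and Section \ref{s:linear} states the main theorem. Sections \ref{s:subg} and \ref{s:quad} contain the two applications. The proofs are in the appendix; that of the main theorem, Appendix \ref{pf:main}, can be read on its own.

\medskip\noindent{\bf Notation.} We write $\bS^n$ for the symmetric $n\times n$ matrices, $\bS^n_+$ for the positive semidefinite ones, and $\preceq$ for the semidefinite order. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. A semicolon stacks blocks vertically, and a comma places them side by side. The $p$-quantile of $\cN(0,1)$ is $q_\cN(p)$.

\section{Simple families of distributions}\label{s:simple}

Let $\cE_F$ and $\cE_M$ be Euclidean spaces. As in \cite{JN16,JN}, \emph{regular data} consist of
\begin{itemize}
\item a closed convex set $\cF=-\cF\subset\cE_F$ with $0$ in its interior;
\item a closed convex set $\cM\subset\cE_M$;
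\item a continuous function $\Phi(f;\mu)$ on $\cF\times\cM$, convex in $f$ and concave in $\mu$.
\end{itemize}
The corresponding \emph{simple family} consists of the Borel distributions $P$ on $\cE_F$ such that, for some $\mu\in\cM$,
\begin{equation}\label{mgf}
\ln\bE_{\omega\sim P}\,e^{\langle f,\omega\rangle}\le\Phi(f;\mu)\qquad\forall f\in\cF.
\end{equation}

\subsection{Sub-Gaussian observations}\label{ss:subg}

Take $\cF=\bR^d$, $\cM=\bR^d\times\bS^d_+$ and $\Phi(f;\theta,\Theta)=f^T\theta+\half f^T\Theta f$. Then \eqref{mgf} says that $P$ is sub-Gaussian with parameters $(\theta,\Theta)$. In particular, it holds for $P=\cN(\theta,\Theta)$.

\subsection{Lifted Gaussian observations}\label{ss:lift}

Fix a nonempty convex compact set $\cV\subset\bS^d_+$, a matrix $\Theta_*\succ0$ with $\Theta\preceq\Theta_*$ for all $\Theta\in\cV$, and $\gamma\in(0,1)$. Put\footnote{The condition $Z\succeq0$ is missing from the statement of \cite[Proposition 2.1]{JN}, but it is assumed in the proof and in the applications there.}
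\[
\cF=\bR^d\times\{H\in\bS^d:-\gamma\Theta_*^{-1}\preceq H\preceq\gamma\Theta_*^{-1}\},\qquad
\cM=\cV\times\{Z\in\bS^{d+1}_+:Z_{d+1,d+1}=1\}.
\]
For $\delta\ge0$, with $R=\Theta_*^{1/2}H\Theta_*^{1/2}$, define
\begin{align*}
\Gamma(h,H;Z)&=\half\Tr\left(Z\left(\begin{bmatrix}H&h\\h^T&0\end{bmatrix}+[H,h]^T(\Theta_*^{-1}-H)^{-1}[H,h]\right)\right),\\
\Phi_\delta(h,H;\Theta,Z)&=-\half\ln\Det(I-R)+\Gamma(h,H;Z)+\half\Tr\big((\Theta-\Theta_*)H\big)+\frac{\delta(2+\delta)\|R\|_F^2}{2(1-\|R\|)}.
\end{align*}

\begin{proposition}\label{lift}
For every $\delta\ge0$ the triple $\cF,\cM,\Phi_\delta$ is regular data, and $\Phi_\delta$ is coercive in $(h,H)\in\cF$. For all $\theta\in\bR^d$, $\Theta\in\cV$ and $(h,H)\in\cF$,
\begin{equation}\label{liftbound}
\ln\bE_{\zeta\sim\cN(\theta,\Theta)}\,e^{h^T\zeta+\frac12\zeta^TH\zeta}\le\Phi_\delta\big(h,H;\Theta,[\theta;1][\theta;1]^T\big).
\end{equation}
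\end{proposition}
The proof is in Appendix \ref{pf:lift}. In \cite{JN} the parameter $\delta$ must majorize $\|\Theta^{1/2}\Theta_*^{-1/2}-I\|$ on $\cV$. Here one may always take $\delta=0$; we keep the parameter only to include the original statement.

\section{Estimation of linear forms}\label{s:linear}

\subsection{Situation and goal}

We are given
\begin{itemize}
\item regular data $\cF,\cM,\Phi$;
\item a nonempty set $X$ of signals, contained in a convex compact subset $\cX$ of a Euclidean space;
\item an affine map $\cA$ with $\cA(\cX)\subset\cM$, and a real affine function $G$ on that space;
\item a tolerance $\epsilon\in(0,1)$ and an integer $K\ge1$.
\end{itemize}
A distribution $P$ is \emph{associated} with $x\in X$ if \eqref{mgf} holds with $\mu=\cA(x)$. We observe an i.i.d.\ sample $\omega^K=(\omega_1,\dots,\omega_K)$ from such a $P$, with mean $\bar\omega$, and want to estimate $G(x)$. The \emph{$\epsilon$-risk} of a Borel estimate $\widehat g$ is the infimum of those $\rho$ for which
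\begin{equation}\label{risk}
\Prob\{|\widehat g(\omega^K)-G(x)|>\rho\}\le\epsilon\quad\text{for all $x\in X$ and all $P$ associated with $x$}.
\end{equation}

\subsection{Construction and main result}

Let $L=K^{-1}\ln(2/\epsilon)$. Call $\alpha>0$ \emph{admissible} for $f\in\cE_F$ if $f/\alpha\in\cF$; all large $\alpha$ are admissible. Infima in $\alpha$ are always taken over admissible values. Set
\begin{gather}
S_\pm(f,\alpha;x)=\alpha\Phi(\pm f/\alpha;\cA(x))\mp G(x)+\alpha L,\qquad
\hPsi_\pm(f)=\inf_\alpha\max_{x\in\cX}S_\pm(f,\alpha;x),\label{defs}\\
\hPsi(f)=\half\big[\hPsi_+(f)+\hPsi_-(f)\big],\qquad\Opt=\inf_f\hPsi(f).\label{opt}
\end{gather}
The following is \cite[Proposition 3.1]{JN} when $K=1$, and \cite[Proposition 3.2]{JN} in general.

\begin{proposition}\label{main}
Suppose that $\Phi(0;\mu)\ge0$ for all $\mu\in\cM$.

{\rm(i)} The functions $\hPsi_\pm$ are convex and real-valued on $\cE_F$, and
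\begin{equation}\label{swap}
\hPsi_\pm(f)=\max_{x\in\cX}\inf_\alpha S_\pm(f,\alpha;x).
\end{equation}

{\rm(ii)} If $f,\rho,\varkappa$ satisfy
\begin{equation}\label{system}
\hPsi_+(f)\le\rho-\varkappa,\qquad\hPsi_-(f)\le\rho+\varkappa,
\end{equation}
then the estimate $\widehat g(\omega^K)=\langle f,\bar\omega\rangle+\varkappa$ satisfies \eqref{risk}.

{\rm(iii)} For every $f$, the values $\rho=\hPsi(f)$ and $\varkappa=\half[\hPsi_-(f)-\hPsi_+(f)]$ satisfy \eqref{system}. Thus the risk bound can be made arbitrarily close to $\Opt$, and equal to $\Opt$ if the infimum in \eqref{opt} is attained.
\end{proposition}
The proof is in Appendix \ref{pf:main}.

\section{Application: the sub-Gaussian case}\label{s:subg}

Use the data of Section \ref{ss:subg}, with $X=\cX$ and $\cA(x)=(Ax+a,M(x))$. Put $s=\sqrt{2L}$. The infimum in \eqref{swap} is explicit, and Proposition \ref{main} holds with
\begin{equation}\label{subg}
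\hPsi_\pm(f)=\max_{x\in X}\Big\{s\sqrt{f^TM(x)f}\pm\big[f^T(Ax+a)-G(x)\big]\Big\}.
\end{equation}
This is \cite[Proposition 4.1]{JN}.

\paragraph{Near-optimality.} In the \emph{direct product case}, $x=(u,v)\in U\times V$ with $U,V$ convex and compact, $\cA(x)=(Au+a,M(v))$, and $G(x)=g^Tu+c$. With $W=\half(U-U)$, formula \eqref{subg} gives
\begin{equation}\label{prod}
\hPsi(f)=\max_{w\in W}(g-A^Tf)^Tw+s\max_{v\in V}\sqrt{f^TM(v)f}.
\end{equation}
The first term is nonnegative. If $\bigcap_{v}\Ker M(v)=\{0\}$, the second term is a norm, so $\Opt$ is attained. Let $\Risk^{\rm opt}_\epsilon$ be the infimum of the $\epsilon$-risks of all Borel estimates.

\begin{proposition}\label{near}
In the direct product case, for $\epsilon<1/2$,
\[
\Opt\le\frac{\sqrt{2\ln(2/\epsilon)}}{q_\cN(1-\epsilon)}\,\Risk^{\rm opt}_\epsilon.
\]
\end{proposition}
The proof is in Appendix \ref{pf:near}; it does not need the assumption $M(v)\succ0$ made in \cite{JN}. The factor tends to $1$ as $\epsilon\to0$, since $q_\cN(1-\epsilon)\sim\sqrt{2\ln(1/\epsilon)}$.

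\section{Application: quadratic forms of Gaussian parameters}\label{s:quad}

\subsection{The problem}

Let $U\subset\bR^m$ be nonempty and bounded, and let $V\subset\bR^k$ be nonempty, convex and compact. Let $M(\cdot)$ be affine with $\cV:=M(V)\subset\bS^d_+$, and let $A$ be a $d\times(m+1)$ matrix. We observe independent vectors $\zeta_1,\dots,\zeta_K\sim\cN(A[u;1],M(v))$, where $(u,v)\in U\times V$ is unknown. The goal is to estimate
\[
F(u,v)=[u;1]^TQ[u;1]+q^Tv,\qquad Q\in\bS^{m+1},\ q\in\bR^k.
\]

\subsection{The result}

Choose $\Theta_*$ and $\gamma$ as in Section \ref{ss:lift}, and any $\delta\ge0$. Choose also a convex compact set $\cZ\subset\{Z\in\bS^{m+1}_+:Z_{m+1,m+1}=1\}$ containing $[u;1][u;1]^T$ for all $u\in U$. Let $B=[A;e_{m+1}^T]$, where $e_{m+1}$ is the last coordinate vector. Define $\hPsi_\pm(h,H)$ by \eqref{defs}, with $f=(h,H)$, the data $\cF,\cM,\Phi_\delta$ of Section \ref{ss:lift}, and
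\[
\cX=V\times\cZ,\qquad\cA(v,Z)=(M(v),BZB^T),\qquad G(v,Z)=\Tr(QZ)+q^Tv.
\]

\begin{proposition}\label{quad}
The functions $\hPsi_\pm$ are convex, real-valued, and satisfy \eqref{swap}. If $f=(h,H)$, $\rho$ and $\varkappa$ satisfy \eqref{system}, in particular if $\rho,\varkappa$ are as in Proposition \ref{main}{\rm(iii)}, then for all $(u,v)\in U\times V$
\[
\Prob\Big\{\Big|\frac1K\sum_{i=1}^K\big[h^T\zeta_i+\half\zeta_i^TH\zeta_i\big]+\varkappa-F(u,v)\Big|>\rho\Big\}\le\epsilon.
\]
\end{proposition}
The proof is in Appendix \ref{pf:quad}. With $\delta$ chosen as in \cite{JN}, this is Proposition 5.1 of that paper. Since $\Phi_0\le\Phi_\delta$, the choice $\delta=0$ always gives a risk bound at least as good.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{lift}}\label{pf:lift}

\step{1$^0$. The bound.} Let $p(z)=h^Tz+\half z^THz$, and let $\eta\sim\cN(0,\Theta_*-\Theta)$ be independent of $\zeta\sim\cN(\theta,\Theta)$. Then $\bE[p(\zeta+\eta)\mid\zeta]=p(\zeta)+\half\Tr((\Theta_*-\Theta)H)$. Jensen's inequality for the exponential function, applied conditionally on $\zeta$, gives
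\[
\ln\bE\,e^{p(\zeta)}\le\ln\bE\,e^{p(\zeta+\eta)}+\half\Tr\big((\Theta-\Theta_*)H\big).
\]
Since $\zeta+\eta\sim\cN(\theta,\Theta_*)$ and $\|R\|\le\gamma<1$, completing the square in the Gaussian integral gives
\[
\ln\bE\,e^{p(\zeta+\eta)}=-\half\ln\Det(I-R)+p(\theta)+\half(H\theta+h)^T(\Theta_*^{-1}-H)^{-1}(H\theta+h).
\]
The last two terms add up to $\Gamma(h,H;[\theta;1][\theta;1]^T)$. This proves \eqref{liftbound} for $\delta=0$, and hence for all $\delta\ge0$.

\step{2$^0$. Regularity.} The function $\Phi_\delta$ is continuous, and it is affine in $(\Theta,Z)$. Write $Y=\Theta_*^{-1}-H\succ0$. Its terms that are not affine in $(h,H)$ are convex:
\begin{itemize}
\item $-\ln\Det$ is convex on positive definite matrices;
\item $\Tr(Z[H,h]^TY^{-1}[H,h])=\max_N\{2\Tr(N^T[H,h]Z^{1/2})-\Tr(N^TYN)\}$ is a maximum of affine functions of $(h,H)$;
\item $a^2/(1-b)$ is convex and nondecreasing in each variable for $a\ge0$, $b<1$, and we substitute the norms $a=\|R\|_F$, $b=\|R\|$.
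\end{itemize}
Finally, $H$ is bounded on $\cF$ and $Z_{d+1,d+1}=1$, so $\Phi_\delta=\half h^TY^{-1}h+O(1+\|h\|_2)$ for fixed $(\Theta,Z)$. As $Y^{-1}\succeq\Theta_*/(1+\gamma)$, coercivity follows.\qed

\subsection{Proof of Proposition \ref{main}}\label{pf:main}

Replacing $(f,G)$ by $(-f,-G)$ interchanges $S_+$ and $S_-$, so it is enough to study $S_+$.

\step{1$^0$. Convexity and finiteness.} The function $S_+(\cdot,\cdot;x)$ is the perspective of a convex function plus an affine one, so it is convex in $(f,\alpha)$. Maximizing in $x$ and minimizing in $\alpha$ preserve convexity. Thus $\hPsi_+:\cE_F\to[-\infty,\infty)$ is convex. It is finite because, for any $x\in\cX$,
\[
-G(x)\le\hPsi_+(0)\le\half\big[\hPsi_+(f)+\hPsi_+(-f)\big].
\]

\step{2$^0$. One $\alpha$ for all signals.} The maximum in \eqref{swap} is attained, since an infimum of continuous functions is upper semicontinuous. Clearly it is at most $\hPsi_+(f)$. Let $r$ be any real number exceeding this maximum; we show that $\hPsi_+(f)\le r$. On the interval $T=\{t\ge0:tf\in\cF\}$ consider
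\[
\psi_x(t)=\Phi(tf;\cA(x))+L-t[G(x)+r],
\]
which equals $t[S_+(f,1/t;x)-r]$ for $t>0$. It is continuous, convex in $t$ and concave in $x$. Each $\psi_x$ is positive at $0$ and, by the choice of $r$, negative somewhere. Hence
\[
\tau(x)=\inf\{t\in T:\psi_x(t)<0\}
\]
is positive, and $\psi_x(\tau(x))=0$. Every set $\{x:\tau(x)<b\}=\bigcup_{t\in T,\,t<b}\{x:\psi_x(t)<0\}$ is open in $\cX$, so $\tau$ attains its maximum $t_*$ at some $x_*$. Fix $t'>t_*$ with $\psi_{x_*}(t')<0$.

Given $x\in\cX$, take $\lambda\in(0,1)$ so small that $y=(1-\lambda)x_*+\lambda x$ still has $\psi_y(t')<0$. The convex function $\psi_y$ is nonpositive at $\tau(y)$ and at $t'$, and $\tau(y)\le t_*<t'$. Therefore, using concavity in the signal,
\[
0\ge\psi_y(t_*)\ge(1-\lambda)\psi_{x_*}(t_*)+\lambda\psi_x(t_*)=\lambda\psi_x(t_*).
\]
Thus $S_+(f,1/t_*;x)\le r$ for every $x\in\cX$, and (i) is proved.

\step{3$^0$. The risk.} Let $P$ be associated with $x\in X$, and let $\alpha$ be admissible. By independence and Markov's inequality,
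\[
\Prob\{\langle f,\bar\omega\rangle-G(x)>S_+(f,\alpha;x)\}\le\big[\bE\,e^{\langle f/\alpha,\omega_1\rangle}\big]^Ke^{-K\Phi(f/\alpha;\cA(x))-KL}\le e^{-KL}=\epsilon/2.
\]
Let the threshold decrease to $\inf_\alpha S_+(f,\alpha;x)\le\hPsi_+(f)$. The events increase, so the bound persists. Together with the symmetric statement, this shows that
\[
-\hPsi_-(f)\le\langle f,\bar\omega\rangle-G(x)\le\hPsi_+(f)
\]
with probability at least $1-\epsilon$. Adding $\varkappa$ gives (ii). The values in (iii) turn \eqref{system} into equalities.\qed

\subsection{Proof of Proposition \ref{near}}\label{pf:near}

\step{1$^0$. A hard pair.} Let $E=\{sM(v)^{1/2}y:v\in V,\ \|y\|_2\le1\}$. This set is compact. It is also convex, because $z$ lies in the ellipsoid indexed by $v$ exactly when $(f^Tz)^2\le s^2f^TM(v)f$ for all $f$, and these are convex constraints on $(z,v)$. So
\[
C=\{(z-Aw,\;g^Tw):z\in E,\ w\in W\}
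\]
is a convex compact set containing the origin. By \eqref{prod}, $\hPsi(f)=\max_{(p,t)\in C}[f^Tp+t]$.

If $C$ missed the closed ray $\{0\}\times[\Opt,\infty)$, strict separation would give $(f,\beta)$ with
\[
0\le\max_{(p,t)\in C}[f^Tp+\beta t]<\inf_{t\ge\Opt}\beta t.
\]
This forces $\beta>0$ and $\hPsi(f/\beta)<\Opt$, which is impossible. Hence there are $u,u'\in U$, $v\in V$ and $y$ with $\|y\|_2\le1$ such that $w=\half(u-u')$ satisfies
\[
Aw=sM(v)^{1/2}y,\qquad g^Tw\ge\Opt.
\]

\step{2$^0$. Testing.} Let $\lambda_*=q_\cN(1-\epsilon)/(s\sqrt K)$. The Gaussian tail bound gives $q_\cN(1-\epsilon)\le\sqrt{2\ln(1/\epsilon)}$, so $0<\lambda_*<1$. For $\lambda\in(0,\lambda_*)$, put $\bar u=\half(u+u')$ and $u_\pm=\bar u\pm\lambda w\in U$. If $\xi_1,\dots,\xi_K$ are drawn independently from $\cN(\pm\lambda sy,I)$, then
\[
\omega_i=A\bar u+a+M(v)^{1/2}\xi_i\sim\cN(Au_\pm+a,M(v)),
\]
and this distribution is associated with $(u_\pm,v)$.

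The two laws of $(\xi_1,\dots,\xi_K)$ are Gaussian with identity covariance, and their means are at distance at most $2\lambda s\sqrt K$. By the Neyman--Pearson lemma, the error probabilities of any test between them sum to at least $2\Prob\{\cN(0,1)>\lambda s\sqrt K\}>2\epsilon$. But an estimate with $\epsilon$-risk less than $\lambda\,\Opt\le\lambda g^Tw$, compared with the threshold $g^T\bar u+c$, would be a test with both error probabilities at most $\epsilon$. So $\Risk^{\rm opt}_\epsilon\ge\lambda\,\Opt$. Let $\lambda\uparrow\lambda_*$, and recall that $s\sqrt K=\sqrt{2\ln(2/\epsilon)}$.\qed

\subsection{Proof of Proposition \ref{quad}}\label{pf:quad}

Equip $\bR^d\times\bS^d$ with the inner product $\langle(h,H),(h',H')\rangle=h^Th'+\half\Tr(HH')$, and put $\omega_i=(\zeta_i,\zeta_i\zeta_i^T)$. By the form of $B$, we have $\cA(\cX)\subset\cM$. For $x=(v,[u;1][u;1]^T)$ we have $G(x)=F(u,v)$ and $\cA(x)=(M(v),[\theta;1][\theta;1]^T)$, where $\theta=A[u;1]$. Thus \eqref{liftbound} says that the law of $\omega_i$ is associated with $x$. Since $\Phi_\delta(0,0;\cdot)=0$, Proposition \ref{main} applies with $X=\cX$ and gives all the assertions.\qed

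\end{document}
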